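# Making Agents Learn More

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which information technologies obey a law of demand: whenever information becomes more valuable, the agent acquires more of it in Blackwell's order. For an arbitrary cost of inconclusive evidence, the law holds regardless of what else the agent observes if and only if her problem is one of optimal stopping. That is, there is a single sequential experiment, she chooses only when to stop it, and the cost of stopping is submodular. Without outside information, the same characterization holds for partitions, and a parallel one holds for posterior-separable costs. With three or more states, every strictly monotone cost that permits all noisy binary experiments violates the law. If the cost is convex, raising the stakes in a two-action problem is enough to do so.

***JEL Classifications:*** C61; D81; D83

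> "Begin at the beginning," the King said, very gravely, "and go on till you come to the end: then stop."
>
> Lewis Carroll, *Alice's Adventures in Wonderland*

## 1 Introduction

Bonuses, liability rules and wider discretion are often meant to make someone better informed. The reasoning has two steps: the policy makes information more valuable, and so the agent acquires more of it.

Whitmeyer (2022) settles the first step. Information becomes more valuable exactly when the agent's value function changes by a convex function. On the second step, he shows that she never learns strictly less, and that with two states and a uniformly posterior-separable cost she learns more. With three or more states his finding is negative. For every nontrivial change in a finite decision problem, there is some cost under which she does not learn more.

That cost is tailored to the change. A policymaker faces the opposite situation: the technology is given, and the incentives are hers to choose. For which technologies does more valuable information always lead to more information? We say that such technologies obey the **law of demand**.

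Our main result (Theorem 3.1) characterizes them. We allow any family of inconclusive signals, and we assume neither separability, convexity nor smoothness of the cost. We ask that the law hold whatever other information the agent has. This happens if and only if all the signals worth buying come from **stopping one sequential experiment**, at a submodular cost. The agent may choose how long to look, but not what to look at. Sequential sampling in the tradition of Wald (1947) is therefore the only environment in which this comparative static is robust. The experiment and its clock are not primitives: the proof builds them from the agent's static demand.

We then remove the outside information. The characterization survives for partitions (§3.1), and it has a counterpart for posterior-separable costs (§4.1). The counterpart explains why two states are special, and it identifies many-state costs that obey the law. In §4.2 we show that, with three or more states, the law is incompatible with the usual premise that the agent can always economize by discarding information. In §5 we show that the characterization fails if its hypotheses are simply dropped.

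### 1.1 Motivating Example

A firm is strong, middling or weak, with equal probabilities. An investor can buy an *upside review*, which tells her whether it is strong, and a *downside review*, which tells her whether it is weak. Each costs 2, and she must order them in advance.

At first she decides only whether to buy equity, which pays $(12,-3,-12)$ in the three states. Now let her also decide whether to make a loan, which pays $(12,9,-12)$. Declining pays zero in both cases. The second decision makes every signal weakly more valuable. Her net payoffs are as follows.

| | No review | Upside | Downside | Both |
|---|---|---|---|---|
| Equity only | 0 | **2** | 1 | 0 |
| Equity and loan | 3 | 6 | **8** | 7 |

She switches reviews. Anyone who relied on her to identify strong firms is now worse informed.

Suppose instead that the downside review is sold only as a follow-up to the upside review. Then she moves from one review to both, and no increase in the value of information can make her give up the first. Our theorem says that every technology obeying the law is a version of this second arrangement, in which the follow-up may depend on what has been found so far.

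## 2 The Model

The state $\theta$ lies in a finite set $\Theta$ with $n\ge2$ elements and has a full-support prior $\mu_0$. A *value function* is a Lipschitz convex function $V$ on $\Delta(\Theta)$. These are the functions $\max_{a\in A}\mathbb E_\mu u(a,\theta)$ with $A$ compact and $u$ continuous. An agent who faces two decision problems and adds the payoffs has value function $V+W$.

For distributions of posteriors, we write $\Psi\preceq\Phi$, and call $\Phi$ *more informative*, if $\int V\,d\Psi\le\int V\,d\Phi$ for every value function $V$. This is the order of Blackwell (1953).

**Signals.** On the probability space carrying $\theta$ there is a $\sigma$-algebra $\Sigma$, the *evidence*, which is countably generated up to null sets. We identify events that differ by a null set. A *signal* is a sub-$\sigma$-algebra of $\Sigma$. It *refines* the signals it contains, and $\mathcal G\vee\mathcal H$ is the signal generated by $\mathcal G$ and $\mathcal H$. The evidence is *inconclusive* if $P(\theta=k\mid\Sigma)>0$ almost surely for every $k\in\Theta$.

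**Costs.** A *cost* $C$ assigns to each signal a number in $[0,\infty]$, and assigns zero to the trivial signal. A sequence $\mathcal H_m$ *approximates* $\mathcal H$ if for every $A\in\mathcal H$ there are $A_m\in\mathcal H_m$ with $P(A\triangle A_m)\to0$. We assume that $C$ is *regular*:
$$C(\mathcal H)\le\liminf_m C(\mathcal H_m)\quad\text{whenever }\mathcal H_m\text{ approximates }\mathcal H .$$
This combines free disposal (take a constant sequence) with lower semicontinuity. For instance, a finite menu of signals $\mathcal H_i$ with prices $c_i$ induces the regular cost $C(\mathcal H)=\min\{c_i:\mathcal H\subseteq\mathcal H_i\}$, where $\min\emptyset=\infty$.

**Outside information.** After acquiring her signal and before acting, the agent observes a finite-valued random variable $b$. Its distribution given $\theta$ and the evidence is arbitrary. With posterior $\mu_{\mathcal H}=P(\theta\in\cdot\mid\mathcal H,b)$ and gross payoff $U_V(\mathcal H)=\mathbb E\,V(\mu_{\mathcal H})$, she solves
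$$\Pi(V)=\sup_{\mathcal H}\ \big[U_V(\mathcal H)-C(\mathcal H)\big].\tag{1}$$

**Definition 2.1.** Given $b$, the cost *obeys the law of demand* if, whenever $\hat V-V$ is convex and $\mathcal H$ solves (1) for $V$, some solution for $\hat V$ induces a more informative distribution of posteriors than $\mathcal H$ does.

This is Whitmeyer's notion of generating more information acquisition, with the cost held fixed and the transformation allowed to vary.

**Definition 2.2.** Given $b$, *decision problems are complements* if, for all value functions $V,W,W'$,
$$\Pi(V+W+W')+\Pi(V)\ \ge\ \Pi(V+W)+\Pi(V+W').\tag{2}$$

**Definition 2.3.** $C$ is a *stopping cost* if there are a right-continuous filtration $(\mathcal F_t)_{t\in[0,\infty]}$ of signals and a function $K$ from its stopping times to $[0,\infty]$ such that
$$K(\sigma\vee\tau)+K(\sigma\wedge\tau)\le K(\sigma)+K(\tau)\qquad\text{and}\qquad C(\mathcal H)=\inf\{K(\tau):\mathcal H\subseteq\mathcal F_\tau\}.$$

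Examples of submodular $K$ include an expected flow cost $\mathbb E\int_0^\tau\gamma_t\,dt$, an increasing concave function of $\mathbb E\tau$, and any increasing function of $\operatorname{ess\,sup}\tau$. The last describes an agent who fixes her sample size in advance.

## 3 Making Agents Learn More

**Theorem 3.1.** *Let the evidence be inconclusive and let $C$ be regular. The following are equivalent:*

1. *$C$ obeys the law of demand for all outside information.*
2. *Decision problems are complements for all outside information.*
3. *$C$ is a stopping cost.*

*In that case, the solution for $\hat V$ in Definition 2.1 can be chosen to refine the solution for $V$.*

The third condition mentions neither payoffs nor the prior. So if the first holds at one prior, it holds at every full-support prior.

We prove the theorem through five lemmas. First, stopping is sufficient. This is the lattice argument of Topkis (1978), together with a construction that produces a solution.

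**Lemma 3.2.** *A regular stopping cost obeys the law of demand for all outside information, and the new solution can be chosen to refine the old one. The evidence need not be inconclusive.*

*Proof.* See Appendix A.1. ∎

Second, the law of demand makes decision problems complements.

**Lemma 3.3.** *Given $b$, the law of demand implies (2).*

*Proof.* The trivial signal solves (1) for $V=0$, so the law implies that every problem has a solution. The functions $f_0(s)=\Pi(V+sW)$ and $f_1(s)=\Pi(V+W'+sW)$ are convex and Lipschitz on $[0,1]$. Take $s$ at which both are differentiable. Let $\mathcal H$ be a solution for $V+sW$, and let $\hat{\mathcal H}$ be a more informative solution for $V+W'+sW$. By the envelope theorem,
$$f_0'(s)=U_W(\mathcal H)\le U_W(\hat{\mathcal H})=f_1'(s).$$
Integrate over $s$. ∎

Third, we translate (2) into a statement about simple tests. Fix a probability $Q$ on $\Sigma$ with the same null sets as $P$. For $A,B\in\Sigma$, let
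$$\begin{aligned}L_{A,B}(\mathcal H)&=\min_{Z\in\mathcal H}\big[Q((A\cap B)\setminus Z)+Q(A^c\cap B^c\cap Z)\big]\\&=\mathbb E_Q\min\{Q(A\cap B\mid\mathcal H),\,Q(A^c\cap B^c\mid\mathcal H)\}.\end{aligned}$$
This is the error rate of an agent who must tell "both occurred" from "neither occurred." Knowing $A$ is enough to pass this test, and so is knowing $B$.

A *loss* is a sum $\ell=\sum_i a_iL_{A_i,B_i}$ with $a_i\ge0$ and $\sum_i a_i<\infty$. Losses fall under refinement. Let $\Gamma(\ell)=\inf_{\mathcal H}[C(\mathcal H)+\ell(\mathcal H)]$.

**Lemma 3.4.** *If the evidence is inconclusive and (2) holds for all outside information, there is a $Q$ such that, for all losses $\ell,\ell',\ell''$,*
$$\Gamma(\ell+\ell'+\ell'')+\Gamma(\ell)\le\Gamma(\ell+\ell')+\Gamma(\ell+\ell'').\tag{3}$$

*Proof.* See Appendix A.2. ∎

Fourth, we show that (3) leaves the agent no choice of direction. A signal is *efficient* if its cost is finite and every strict refinement costs strictly more.

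Write $\mathcal G\le_A\mathcal H$ if $A\in\mathcal G\cap\mathcal H$ and $A\cap B\in\mathcal H$ for every $B\in\mathcal G$. Two signals are *locally nested* if $\mathcal G\le_A\mathcal H$ and $\mathcal H\le_{A^c}\mathcal G$ for some event $A$. In words, one of them always knows at least as much as the other, and both know which.

**Lemma 3.5.** *If $C$ is regular and (3) holds, then*

1. *$C(\mathcal G\vee\mathcal H)+C(\mathcal G\cap\mathcal H)\le C(\mathcal G)+C(\mathcal H)$ for all signals;*
2. *every signal of finite cost has an efficient refinement of the same cost;*
3. *any two efficient signals are locally nested.*

*Proof.* For each signal $\mathcal G$, fix a sequence of events $(A_i)$ that is closed under complements and dense in $\mathcal G$ for the metric $Q(A\triangle B)$. Put $\ell_{\mathcal G}=\sum_i2^{-i}L_{A_i,A_i}$.

Since $L_{A,A}(\mathcal K)=\min_{Z\in\mathcal K}Q(A\triangle Z)$, the loss $\ell_{\mathcal G}$ vanishes on refinements of $\mathcal G$. Also, $\ell_{\mathcal G}(\mathcal K_m)\to0$ implies that $\mathcal K_m$ approximates $\mathcal G$. The events that can be approximated along a given sequence form a $\sigma$-algebra. Applying regularity to near-minimizers therefore gives
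$$\lim_{k\to\infty}\Gamma(k\ell_{\mathcal G}+k\ell_{\mathcal H})\ge C(\mathcal G\vee\mathcal H).\tag{4}$$
Apply (3) with $\ell'=k\ell_{\mathcal G}$ and $\ell''=k\ell_{\mathcal H}$. Bound the right side by evaluating at $\mathcal G$ and $\mathcal H$. On the left, use $\ell\ge0$ and (4). For every loss $\ell$, we obtain
$$C(\mathcal G\vee\mathcal H)+\Gamma(\ell)\le C(\mathcal G)+\ell(\mathcal G)+C(\mathcal H)+\ell(\mathcal H).\tag{5}$$

*Part 1.* Put $\ell=k\ell_{\mathcal G\cap\mathcal H}$ in (5). This loss vanishes at $\mathcal G$ and at $\mathcal H$, and $\lim_k\Gamma(\ell)\ge C(\mathcal G\cap\mathcal H)$ by (4).

*Part 2.* Let $C(\mathcal G)<\infty$, and define the incremental cost $I_{\mathcal G}(\mathcal K)=C(\mathcal G\vee\mathcal K)-C(\mathcal G)$. By part 1 and monotonicity, $I_{\mathcal G}$ is subadditive over finite joins. By regularity,
$$I_{\mathcal G}\Big(\bigvee_m\mathcal K_m\Big)\le\sum_mI_{\mathcal G}(\mathcal K_m).\tag{6}$$
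Among the events $A$ with $I_{\mathcal G}(\sigma(A))=0$, choose a dense sequence. The signal it generates contains all such events, and so refines $\mathcal G$. By (6) it costs $C(\mathcal G)$. Any refinement of the same cost consists of such events, so the signal is efficient.

*Part 3.* Let $\mathcal G$ and $\mathcal H$ be efficient, with dense sequences $(A_i)$ and $(B_j)$. Consider the loss
$$e=\sum_{i,j}2^{-i-j}L_{A_i,B_j},$$
which vanishes at both $\mathcal G$ and $\mathcal H$. Choose signals $\mathcal K_m$ with
$$C(\mathcal K_m)+m\,e(\mathcal K_m)\le\Gamma(me)+2^{-m}.$$
As $\Gamma(me)\le C(\mathcal G)$, we have $e(\mathcal K_m)\to0$. Applying (5) to $\mathcal G$, $\mathcal K_m$ and $\ell=me$ gives $I_{\mathcal G}(\mathcal K_m)\le2^{-m}$. Likewise $I_{\mathcal H}(\mathcal K_m)\le2^{-m}$.

Let $\mathcal T_m=\bigvee_{j\ge m}\mathcal K_j$ and $\mathcal T=\bigcap_m\mathcal T_m$. By (6), $I_{\mathcal G}(\mathcal T)=I_{\mathcal H}(\mathcal T)=0$. Efficiency then forces $\mathcal T\subseteq\mathcal G\cap\mathcal H$. Moreover, $e(\mathcal T_m)\le\inf_{j\ge m}e(\mathcal K_j)=0$, so $e(\mathcal T)=0$ by backward martingale convergence.

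Consider the $2\times2$ table of conditional $Q$-probabilities of $A_i$ and $B_j$ given $\mathcal T$. Since $e(\mathcal T)=0$ and the sequences are closed under complements, each diagonal of the table almost surely contains a zero. The table therefore has a zero row or a zero column. Thus, for all $i$ and $j$, either $Q(A_i\mid\mathcal T)$ or $Q(B_j\mid\mathcal T)$ lies in $\{0,1\}$.

Let $A\in\mathcal T$ be the event that $Q(A_i\mid\mathcal T)\in\{0,1\}$ for every $i$. Then $A\cap A_i\in\mathcal T\subseteq\mathcal H$ for every $i$, so $\mathcal G\le_A\mathcal H$ by density. On $A^c$, every $Q(B_j\mid\mathcal T)$ lies in $\{0,1\}$, so $\mathcal H\le_{A^c}\mathcal G$. ∎

The idea of part 3 is to pose a problem that either signal solves perfectly. If the agent's demand is monotone, the cheapest perfect solution must be contained in both signals. What they share then always includes the whole of one or the other.

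Fifth, pairwise nesting is enough to construct time.

**Lemma 3.6.** *For any family of pairwise locally nested signals, there is one right-continuous filtration such that every member equals $\mathcal F_\tau$ for some stopping time $\tau$ with values in $[0,1]$.*

*Proof.* See Appendix A.3. ∎

*Proof of Theorem 3.1.* Lemmas 3.2 and 3.3 show that (3rd) implies (1st) and that (1st) implies (2nd). Assume the second condition. By Lemmas 3.4–3.6, there is a filtration in which every efficient signal has the form $\mathcal F_\tau$. Define $K(\tau)=C(\mathcal F_\tau)$ for every stopping time.

Since $\mathcal F_{\sigma\vee\tau}=\mathcal F_\sigma\vee\mathcal F_\tau$ and $\mathcal F_{\sigma\wedge\tau}=\mathcal F_\sigma\cap\mathcal F_\tau$, part 1 of Lemma 3.5 makes $K$ submodular. Monotonicity gives $C(\mathcal H)\le K(\tau)$ whenever $\mathcal H\subseteq\mathcal F_\tau$. If $C(\mathcal H)$ is finite, part 2 gives equality for some such $\tau$. ∎

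Lemma 3.5 also gives a quick way to reject the law. Suppose a menu consists of two signals that are not locally nested and their bundle. If the bundle costs strictly more than either signal alone, both signals are efficient, and the law fails for some outside information. No such bundle discount can restore it.

### 3.1 Two Variations

Outside information serves only to make the tests $L_{A,B}$ relevant to payoffs. If payoffs can depend on the evidence directly, it is unnecessary.

**Proposition 3.7.** *Let $C$ be regular and let there be no outside information. The law of demand holds for every finite-valued $\Sigma$-measurable state if and only if $C$ is a stopping cost. Likewise, if the signals are the partitions of a fixed finite $\Theta$, the law holds for that $\Theta$ if and only if $C$ is a stopping cost.*

*Proof.* Sufficiency is Lemma 3.2. For necessity, take $Q=P$. Given finitely many pairs $(A_j,B_j)$, let the state record their indicators. In the partition case, $\theta$ already does. For
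$$V_j(\mu)=\big(\mathbb E_\mu[1_{A_j}+1_{B_j}-1]\big)^+$$
we have $U_{V_j}=P(A_j\cap B_j)-L_{A_j,B_j}$. Lemma 3.3 thus gives (3) for finite sums, and uniform approximation gives it for all losses. The rest of the proof of Theorem 3.1 does not use inconclusiveness. ∎

For partitions, then, the agent must be working through a fixed decision tree of questions.

Our definition also asks for monotonicity under every convex change in the value function. For generic finite menus, scaling the payoffs is enough.

**Proposition 3.8.** *Let the evidence be inconclusive, and let $C$ come from a finite menu with distinct prices. Suppose that, for all outside information, all $V$ and all $k>1$, the best item for $kV$ is more informative than the best item for $V$ whenever both are unique. Then $C$ is a stopping cost.*

*Proof.* See Appendix A.4. ∎

## 4 Blackwell Experiments

We now turn to Whitmeyer's setting, which has neither outside information nor a joint distribution of signals. The agent chooses a distribution of posteriors $\Phi$ with mean $\mu_0$ (a *Bayes-plausible* distribution) and obtains
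$$\Pi(V)=\max_\Phi\Big[\int V\,d\Phi-D(\Phi)\Big].$$
The cost $D$ takes values in $[0,\infty]$, is weakly lower semicontinuous, and satisfies $D(\delta_{\mu_0})=0$. Definitions 2.1 and 2.2 carry over.

**Lemma 4.1.** *$D$ obeys the law of demand if and only if (2) holds. In that case, every problem has a solution that is more informative than all its other solutions.*

*Proof.* The proof of Lemma 3.3 gives (2). Conversely, let $S(V)$ be the compact set of solutions for $V$. The right derivative of $\Pi(V+\varepsilon W)$ at $\varepsilon=0$ is
$$\Pi'(V;W)=\max_{\Phi\in S(V)}\int W\,d\Phi .$$
By (2), $\Pi'(V;\sum_iW_i)\ge\sum_i\Pi'(V;W_i)$ for finite sums. So a maximizer for the sum is a maximizer for each term. By compactness, one $\Phi_V\in S(V)$ is a maximizer for every $W$, and it is the most informative solution.

Also by (2), $\Pi'(\hat V;W)\ge\Pi'(V;W)$ when $\hat V-V$ is convex. Hence $\Phi_V\preceq\Phi_{\hat V}$. ∎

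### 4.1 Posterior-Separable Costs

Let $D(\Phi)=\int c\,d\Phi-c(\mu_0)$, where $c:\Delta(\Theta)\to\mathbb R\cup\{\infty\}$ is convex, lower semicontinuous, and finite near $\mu_0$. A belief $x$ is *exposed* if some affine function $h_x\le c$ equals $c$ at $x$ and nowhere else.

**Theorem 4.2.** *For such a cost, the following are equivalent:*

1. *$D$ obeys the law of demand.*
2. *For every finite set $F$ of exposed beliefs with $\mu_0\in\operatorname{conv}F$, there is a least informative Bayes-plausible distribution on $F$.*
3. *There is a single filtration, on some probability space carrying $\theta$, such that for every $V$*
$$\Pi(V)=\sup_\tau\ \mathbb E\big[V(\mu_\tau)-c(\mu_\tau)\big]+c(\mu_0),\qquad\text{where }\mu_\tau=P(\theta\in\cdot\mid\mathcal F_\tau).$$

*Proof.* See Appendix A.5. ∎

With two states the second condition always holds: use the points of $F$ nearest to $\mu_0$ on either side. This recovers the monotonicity in Whitmeyer's Proposition 3.6 and explains it. With two states, flexible learning is a stopping problem.

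With more states the condition is restrictive, but nontrivial costs satisfy it. Let $S$ be the union of the $n$ segments from $\mu_0$ to the vertices of the simplex. A belief in $S$ reflects news that favors one state and does not discriminate among the others. Let $c(\mu)$ be the minimum of $\int|x|^2\,d\Phi(x)$ over distributions on $S$ with mean $\mu$. The exposed beliefs are exactly the points of $S$.

If $\mu_0\in F$, then $\delta_{\mu_0}$ is the least informative distribution on $F$. Otherwise, each extreme Bayes-plausible distribution on $F$ uses exactly one point of each segment. Its support spans a simplex containing the innermost point of $F$ on each segment, so the distribution on those innermost points is least. This cost therefore obeys the law for every $n$, although the agent chooses a separate standard of proof for each state.

### 4.2 Strictly Monotone Costs

An agent who can only stop must often observe things she will not use. Models of flexible learning typically rule this out. Call $D$ *strictly monotone* if $D(\Psi)<D(\Phi)$ whenever $\Psi\preceq\Phi$, $\Psi\ne\Phi$ and $D(\Phi)<\infty$.

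**Theorem 4.3.** *Let $n\ge3$. Suppose $D$ is strictly monotone and is finite at every Bayes-plausible distribution supported on two interior beliefs. Then $D$ violates the law of demand. If $D$ is also convex, there are a two-action problem $V$ and an integer $k>1$ such that the solutions for $V$ and $kV$ are unique and Blackwell incomparable.*

*Proof.* See Appendix A.6. ∎

The theorem covers mutual information and every posterior-separable cost with continuous, strictly convex $c$, but it does not require separability. The failure Whitmeyer finds for a specially constructed cost thus occurs for all of these costs, at every prior.

The reason is that, as the stakes grow, the agent's experiment approaches the one that reveals only which action is best. If she learns more along the way, her choice probabilities must always be equal across states with the same best action. Moving one state through indifference then produces two optimal experiments that no binary experiment dominates.

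## 5 Two Counterexamples

Neither outside information nor inconclusiveness can simply be deleted from Theorem 3.1. Both examples use a menu of four items $0,1,2,3$ with prices $0,1,1,2$ and free disposal. Item 0 is uninformative, and item 3 is more informative than the others.

Let $g_i(V)$ be the gross gain from item $i$ relative to item 0. Suppose that
$$g_3(V)\ge g_1(V)+g_2(V)\quad\text{for every }V.\tag{7}$$
Then the agent's objective is supermodular on this four-element lattice, and adding a convex function to $V$ weakly raises the gain from every upward move. So the join of a best item for $V$ and a best item for $\hat V$ is best for $\hat V$, and the law of demand holds.

**No outside information.** Let $n=3$. Put the origin at $\mu_0$, and take short, linearly independent vectors $e_1,e_2$ in the plane of the simplex. Item $i\in\{1,2\}$ is uniform on $\pm e_i$, and item 3 is uniform on $\pm2e_1,\pm2e_2$. Convexity gives (7). Item $i$ is the unique solution for $V(x_1e_1+x_2e_2)=2|x_i|$.

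Suppose stopping times $\sigma$ and $\tau$ of one filtration induced items 1 and 2. Then $\mu_{\sigma\wedge\tau}$ would be a conditional expectation of both $\mu_\sigma$ and $\mu_\tau$, so it would lie on both axes and equal the origin. But it always equals $\mu_\sigma$ or $\mu_\tau$, and neither is ever the origin.

**Conclusive evidence.** Items 1 and 2 reveal two independent fair coins, item 3 reveals both, and $\theta$ is their parity. Subtract an affine function so that $V$ vanishes at both vertices, and let $-h$ be its positively homogeneous extension. The function $h$ is concave and vanishes on the axes, so it is subadditive in each argument.

Fix a realization of $b$. Let $p,p'$ be its joint probabilities with the two even outcomes, and $q,q'$ those with the two odd outcomes. Then
$$h(p+p',q+q')\le h(p,q)+h(p',q')+h(p,q')+h(p',q).$$
Summing over realizations gives (7) for all outside information. Yet the two coins are efficient signals that are not locally nested, so the cost is not a stopping cost.

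## 6 Related Work & Discussion

Our starting point is Whitmeyer (2022). The convex-difference criterion also appears in Jones and Ostroy (1984), and De Lara (2025) interprets it as the addition of a separate decision problem. Chambers, Liu and Rehbeck (2020), Denti (2022) and Yoder (2022) establish senses in which such a change cannot reduce learning.

Curello and Sinander (2026) are closest in aim. They characterize the *payoffs* for which greater convexity leads a persuader to provide more information when only the posterior mean matters, and they obtain impossibility results beyond that case. We leave payoffs unrestricted and characterize *technologies*.

The sufficiency of stopping rests on standard lattice arguments (Topkis, 1978). Quah and Strulovici (2013) apply monotone methods to stopping problems. The link between monotone demand and the modularity properties of indirect utility, used in Lemmas 3.3 and 4.1, is familiar from markets for indivisible goods (Ausubel and Milgrom, 2002; Rostek and Yoder, 2020). Our contribution is the necessity of stopping. To our knowledge, Lemmas 3.5 and 3.6 are new.

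Requiring a comparison to hold for all outside information follows Brooks, Frankel and Kamenica (2024). Inequality (7) is the complementarity of signals studied by Börgers, Hernando-Veciana and Krähmer (2013), of which the parity example is a standard instance.

Morris and Strack (2019) represent posterior-separable costs by sequential sampling when there are two states. Theorem 4.2 shows that, with any number of states, a stopping representation is equivalent to monotone demand. Bloedel and Zhong (2021) study the costs that arise when the agent also chooses what to sample. For mutual information, a Blackwell-monotone response to the stakes is what information theorists call successive refinability, and Equitz and Cover (1991) give a three-letter source for which it fails. Theorem 4.3 shows that the failure does not depend on entropy.

One case lies outside our structural characterization. For general Blackwell costs without outside information, Lemma 4.1 gives an exact criterion, but §5 shows that it does not reduce to stopping.

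Our results also bear on policy. A principal who wants stronger incentives to leave her agent better informed for every purpose should attend to the order of inquiry as well as to rewards. In the environments we characterize, the order must be fixed, and only the decision to continue can be left to the agent.

## A Omitted Proofs

### A.1 Lemma 3.2 Proof

Let $\tilde V$ be the positively homogeneous extension of $V$ to $\mathbb R^\Theta_+$. Then
$$U_V(\mathcal H)=\sum_j\mathbb E\,\tilde V\Big(\big(P(\theta=k,\,b=j\mid\mathcal H)\big)_{k\in\Theta}\Big).\tag{A1}$$
By Jensen's inequality, $U_V$ rises under refinement. By martingale convergence, it is continuous along increasing and decreasing sequences of signals.

On $\{\sigma\le\tau\}$, conditioning on $\mathcal F_{\sigma\vee\tau}$ and $\mathcal F_{\sigma\wedge\tau}$ is the same as conditioning on $\mathcal F_\tau$ and $\mathcal F_\sigma$ respectively. On the complement the roles are reversed. So
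$$U_V(\mathcal F_{\sigma\vee\tau})+U_V(\mathcal F_{\sigma\wedge\tau})=U_V(\mathcal F_\sigma)+U_V(\mathcal F_\tau).$$
Hence $J(\tau)=U_V(\mathcal F_\tau)-K(\tau)$ is supermodular. Its supremum is $\Pi(V)$ by Definition 2.3. Let $r(\tau)=\Pi(V)-J(\tau)\ge0$, and define $\hat J$ and $\hat r$ likewise for $\hat V$.

If $K(\sigma)$ and $K(\tau)$ are finite, then
$$\hat J(\sigma\vee\tau)-\hat J(\tau)\ge\hat J(\sigma)-\hat J(\sigma\wedge\tau)\ge J(\sigma)-J(\sigma\wedge\tau),$$
where the second inequality uses the convexity of $\hat V-V$. The middle expression is at least $-\hat r(\sigma)$, and the last is at least $-r(\sigma)$. Thus
$$\hat r(\sigma\vee\tau)\le\hat r(\tau)+\min\{\hat r(\sigma),r(\sigma)\}.\tag{A2}$$

Let $\mathcal H$ be a solution for $V$. Choose $\sigma_m$ with $\mathcal H\subseteq\mathcal F_{\sigma_m}$ and $K(\sigma_m)\le C(\mathcal H)+2^{-m}$, so that $r(\sigma_m)\le2^{-m}$. Choose $\tau_m$ with $\hat r(\tau_m)\le2^{-m}$, and set $\eta_m=\sigma_m\vee\tau_m$. By (A2), $\hat r(\eta_m\vee\dots\vee\eta_j)\le2^{2-m}$ for all $j\ge m$.

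By regularity and the continuity of $U_{\hat V}$, the signal $\mathcal T_m=\bigvee_{j\ge m}\mathcal F_{\eta_j}$ is within $2^{2-m}$ of optimal for $\hat V$. The signal $\mathcal T=\bigcap_m\mathcal T_m$ satisfies $C(\mathcal T)\le C(\mathcal T_m)$ and $U_{\hat V}(\mathcal T)=\lim_mU_{\hat V}(\mathcal T_m)$. So it is a solution for $\hat V$, and it refines $\mathcal H$. ∎

### A.2 Lemma 3.4 Proof

Label two of the states 0 and 1. Put $p_k=P(\theta=k\mid\Sigma)$ and $\rho=\min\{p_0,p_1\}>0$, and let $dQ=\rho\,dP/\mathbb E\rho$.

Take pairs $(A_i,B_i)$ for $i=1,\dots,m$, and let
$$Y_i=1_{A_i}+1_{B_i}-1,\qquad y_i=\frac{i+Y_i}{m+1}\in[0,1].$$
Define outside information as follows. Given the evidence, $b=i$ with probability $\rho y_i/(mp_1)$ in state 1, and with probability $\rho(1-y_i)/(mp_0)$ in state 0. With the remaining probability, and in all other states, $b$ announces $\theta$.

Let $V_j(\mu)=\big(\mu(1)-\tfrac{j}{m+1}\big)^+$. In (A1), the announcements of $\theta$ contribute a constant. The realization $b=i$ contributes
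$$\frac1{m(m+1)}\,\mathbb E\Big(\mathbb E\big[\rho\,(i-j+Y_i)\mid\mathcal H\big]\Big)^+ .$$
If $i\ne j$, then $i-j+Y_i$ never changes sign, so this term does not depend on $\mathcal H$. If $i=j$, the term equals
$$\frac{\mathbb E\rho}{m(m+1)}\max_{Z\in\mathcal H}\int_ZY_j\,dQ=\frac{\mathbb E\rho}{m(m+1)}\big[Q(A_j\cap B_j)-L_{A_j,B_j}(\mathcal H)\big].$$
So $U_{V_j}$ is a constant minus a positive multiple of $L_{A_j,B_j}$.

Applying (2) to nonnegative combinations of the $V_j$ gives (3) for losses with finitely many terms. Every loss is a uniform limit of these, and $\Gamma$ is 1-Lipschitz in the uniform norm. ∎

### A.3 Lemma 3.6 Proof

By Zorn's lemma, enlarge the family to a maximal pairwise locally nested family $\mathcal N$.

*Step 1: a random order.* The events $A$ with $\mathcal G\le_A\mathcal H$ are closed under countable unions. So there is a largest one up to null sets, which we denote $[\mathcal G\le\mathcal H]$. For members of $\mathcal N$, the events $[\mathcal G\le\mathcal H]$ and $[\mathcal H\le\mathcal G]$ cover the whole space.

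This order is transitive. Let
$$N=\big([\mathcal G\le\mathcal H]\cap[\mathcal H\le\mathcal K]\big)\setminus[\mathcal G\le\mathcal K].$$
For every $B\in\mathcal G$ we have $B\cap N\in\mathcal K$. In particular $N\in\mathcal K$, and since $N\subseteq[\mathcal K\le\mathcal G]$, also $N\in\mathcal G$. So $\mathcal G\le_N\mathcal K$, which forces $N$ to be null.

*Step 2: a maximal inequality.* For $B\in\Sigma$, let $M(B)=\operatorname{ess\,sup}_{\mathcal G\in\mathcal N}P(B\mid\mathcal G)$. We claim that
$$\lambda\,P(M(B)>\lambda)\le P\big(B\cap\{M(B)>\lambda\}\big).\tag{A3}$$
Take finitely many members $\mathcal G_i$, and rank them by the random order, breaking ties by index. The event that $j$ precedes $i$ lies in $\mathcal G_i\cap\mathcal G_j$ and is contained in $[\mathcal G_j\le\mathcal G_i]$.

Let $E_i$ be the event that $i$ is the first index in this ranking with $P(B\mid\mathcal G_i)>\lambda$. Then $E_i\in\mathcal G_i$, so $\lambda P(E_i)\le P(B\cap E_i)$. Sum over $i$. The essential supremum is attained along a countable subfamily, so (A3) follows.

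We use two consequences. If $P(B_m)\to0$, then $M(B_m)\to0$ in probability. And letting $\lambda\uparrow1$ shows that $\{M(B)=1\}\subseteq B$.

*Step 3: a clock.* For $\mathcal H\in\mathcal N$, define the running maximum
$$S_{\mathcal H}(B)=\operatorname*{ess\,sup}_{\mathcal G\in\mathcal N}\ 1_{[\mathcal G\le\mathcal H]}\,P(B\mid\mathcal G).$$
It is $\mathcal H$-measurable and at most $M(B)$. It equals 1 on $B$ when $B\in\mathcal H$. It satisfies $|S_{\mathcal H}(B)-S_{\mathcal H}(B')|\le M(B\triangle B')$. By transitivity, $S_{\mathcal G}(B)\le S_{\mathcal H}(B)$ on $[\mathcal G\le\mathcal H]$.

Fix a sequence $(B_j)_{j\ge1}$ dense in $\Sigma$, and set $\tau_{\mathcal H}=\sum_j2^{-j}S_{\mathcal H}(B_j)\in[0,1]$. We claim that
$$\{\tau_{\mathcal G}\le\tau_{\mathcal H}\}=[\mathcal G\le\mathcal H].\tag{A4}$$
Clearly $\tau_{\mathcal G}\le\tau_{\mathcal H}$ on $[\mathcal G\le\mathcal H]$. As the order is total, it suffices to show that the event $N=[\mathcal G\le\mathcal H]\cap\{\tau_{\mathcal G}=\tau_{\mathcal H}\}$, which belongs to $\mathcal H$, is contained in $[\mathcal H\le\mathcal G]$.

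On $N$ we have $S_{\mathcal G}(B_j)=S_{\mathcal H}(B_j)$ for every $j$. By Step 2 and density, $S_{\mathcal G}(B)=S_{\mathcal H}(B)$ on $N$ for every $B\in\Sigma$. So, for $B\in\mathcal H$ with $B\subseteq N$,
$$B\subseteq\{S_{\mathcal G}(B)=1\}\subseteq\{M(B)=1\}\subseteq B .$$
Hence $B\in\mathcal G$. This shows that $\mathcal H\le_N\mathcal G$ and proves (A4).

*Step 4: the filtration.* Let $\mathcal F^0_t$ be generated by the events $B\cap\{\tau_{\mathcal G}\le t\}$ with $\mathcal G\in\mathcal N$ and $B\in\mathcal G$. These $\sigma$-algebras increase with $t$. Put $\mathcal F_t=\bigcap_{s>t}\mathcal F^0_s$ for finite $t$, and $\mathcal F_\infty=\mathcal F_1$. Each $\tau_{\mathcal G}$ is a stopping time, and $\mathcal G\subseteq\mathcal F_{\tau_{\mathcal G}}$. Checking generators with (A4) shows that
$$B\cap\{t<\tau_{\mathcal G}\}\in\mathcal G\quad\text{for all }B\in\mathcal F^0_t\text{ and }\mathcal G\in\mathcal N.\tag{A5}$$

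Fix $\mathcal H\in\mathcal N$, and write $\tau=\tau_{\mathcal H}$ and $\mathcal K=\mathcal F_\tau\supseteq\mathcal H$. We must show that $\mathcal K\subseteq\mathcal H$.

For $B\in\mathcal K$ and rational $q$, we have $B\cap\{\tau<q\}\in\mathcal F^0_q$. By (A5), for every $\mathcal G\in\mathcal N$,
$$B\cap\{\tau<\tau_{\mathcal G}\}=\bigcup_q\big(B\cap\{\tau<q<\tau_{\mathcal G}\}\big)\in\mathcal G .$$
So $\mathcal K\le_A\mathcal G$ for $A=\{\tau<\tau_{\mathcal G}\}$. Since $A^c=[\mathcal G\le\mathcal H]$, also $\mathcal G\le_{A^c}\mathcal K$. By maximality, $\mathcal K\in\mathcal N$. Moreover, by (A4), $\tau_{\mathcal K}\le\tau_{\mathcal G}$ wherever $\tau<\tau_{\mathcal G}$.

It follows that, on $A_q=\{\tau<q<\tau_{\mathcal K}\}$, each generator $B'\cap\{\tau_{\mathcal G}\le q\}$ of $\mathcal F^0_q$ agrees with the event $B'\cap[\mathcal G\le\mathcal H]\in\mathcal H$. So any $B\in\mathcal K$ agrees on $A_q$ with some $H_q\in\mathcal H$.

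Let $q_m$ be the least multiple of $2^{-m}$ strictly above $\tau$. The event $\bigcup_q(H_q\cap\{q_m=q\})$ belongs to $\mathcal H$ and agrees with $B$ on $\{q_m<\tau_{\mathcal K}\}$. These last events increase to $\{\tau<\tau_{\mathcal K}\}$, which belongs to $\mathcal H$ by (A4). Hence $B\cap\{\tau<\tau_{\mathcal K}\}\in\mathcal H$. Finally, $B\cap\{\tau_{\mathcal K}\le\tau\}\in\mathcal H$ by (A4). So $B\in\mathcal H$. ∎

### A.4 Proposition 3.8 Proof

Fix $b,V,W,W'$. For $s,t\in(0,1)$ and $\kappa>0$, let
$$f_i(s,t,\kappa)=U_{V+sW+tW'}(\mathcal H_i)-\kappa c_i .$$
Maximizing $f_i$ over $i$ is the agent's problem for the value function $(V+sW+tW')/\kappa$. The $f_i$ are affine and the prices are distinct. So ties occur on finitely many planes, none of which is parallel to the $\kappa$-axis.

For almost every $(s,\kappa)$, the line traced by $t$ lies in none of these planes and meets at most one of them at any point. Suppose the best item switches from $i$ to $j$ as $t$ rises through a crossing. Near that point, $i$ is uniquely best on one side of the plane and $j$ on the other. Varying $\kappa$ also crosses the plane, so the hypothesis makes $i$ and $j$ comparable. Since $f_j-f_i$ is strictly increasing in $t$, we have $U_{W'}(\mathcal H_j)>U_{W'}(\mathcal H_i)$. So $j$ is the more informative item.

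The derivative $\partial_s\max_if_i$ equals $U_W$ evaluated at the best item. For $t_1<t_2$, it is therefore weakly larger at $t_2$ than at $t_1$, for almost every $(s,\kappa)$. Integrate over $s$, and use continuity to pass to $\kappa=1$, $t_1=0$ and $t_2=1$. This gives (2), and Theorem 3.1 applies. ∎

### A.5 Theorem 4.2 Proof

For a finite set $G$ of beliefs, let $\mathcal P(G)$ be the polytope of Bayes-plausible distributions on $G$.

**(1st implies 2nd.)** Let $G\subseteq F$ with $\mathcal P(G)\ne\emptyset$. The value function $\max_{x\in G}h_x$ lies below $c$ and touches it exactly on $G$. Its solution set is therefore $\mathcal P(G)$, which has a greatest element by Lemma 4.1.

Every edge of $\mathcal P(F)$ has the form $\mathcal P(G)$. If a segment has a greatest element, its endpoints are comparable. Let $\Lambda$ be a vertex of $\mathcal P(F)$ that minimizes $\int|x|^2\,d\Phi$. No adjacent vertex is strictly less informative, so each is more informative. Every element of $\mathcal P(F)$ is $\Lambda$ plus a nonnegative combination of the edge directions at $\Lambda$. Hence $\Lambda$ is least.

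**(2nd implies 3rd.)** *Step 1: countably many experiments suffice.* Consider value functions of the form $V=V_0+\varepsilon|x|^2$, where $V_0$ is a maximum of finitely many affine functions with rational coefficients and $\varepsilon>0$ is rational. They form a countable set that is uniformly dense among value functions.

For such a $V$, the concave envelope of $V-c$ is finite near $\mu_0$, so it has a supporting affine function $a$ there. As in Kamenica and Gentzkow (2011), the solutions are the Bayes-plausible distributions on the closed set $\{V-c=a\}$. By Carathéodory's theorem, some solution has affinely independent support $T$.

Each $x\in T$ is exposed. Indeed, $V-a\le c$ with equality at $x$, and the strictly convex function $V-a$ has a tangent that touches it only at $x$. Let $\mathscr T$ be the countable collection of these supports, and let $E$ be their union.

*Step 2: a process on a finite set.* Let $F\subseteq E$ be finite with $\mu_0\in\operatorname{conv}F$. Write $\Lambda(G)$ for the least element of $\mathcal P(G)$. Start with $x_0=\mu_0$ and $G_0=F$. As long as $\mathcal P(G_j)\ne\emptyset$, draw $x_{j+1}$ from $\operatorname{supp}\Lambda(G_j)$ by a lottery with mean $x_j$, and set $G_{j+1}=G_j\setminus\{x_{j+1}\}$.

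Such a lottery exists, because $x_j\in\operatorname{conv}\operatorname{supp}\Lambda(G_j)$. This is clear for $j=0$. It persists because $\Lambda(G_j)\preceq\Lambda(G_{j+1})$, so the convex hulls of the supports increase.

The process ends after at most $|F|$ steps. Draw $\theta$ from its final belief, so that each $x_j$ is the posterior given the history. Call $x_1,x_2,\dots$ the *visited* beliefs. The process cannot end before it visits every $T\in\mathscr T$ contained in $F$, since $\mathcal P(G_j)\ne\emptyset$ as long as $T\subseteq G_j$.

*Step 3: the limit.* Take such finite sets $F_m\uparrow E$. Encode the $m$th process by $R_m\in\{0,1\}^{E\times E}$, where $R_m(x,y)=1$ if $x$ and $y$ are both visited and $x$ is visited no later than $y$. By compactness, $(\theta,R_m)$ converges in law along a subsequence to some $(\theta,R)$.

Properties that involve finitely many coordinates pass to the limit. So, almost surely, $R$ linearly orders a set of visited beliefs that meets every $T\in\mathscr T$. Let $X_T$ be the first visited point of $T$, and let $\mathcal H_T$ be generated by the variables
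$$Z^T_{x,y}=R(x,y)\,R(y,X_T),\qquad x,y\in E.$$
These record the history up to $X_T$. In particular, $X_T$ is the unique $x\in T$ with $Z^T_{x,x}=1$.

Let $g$ be any function of finitely many $Z^T_{x,y}$. The identity $\mathbb E[(1_{\{\theta=k\}}-X_T(k))\,g]=0$ holds for all large $m$, and it involves finitely many coordinates, so it holds in the limit. Thus $P(\theta\in\cdot\mid\mathcal H_T)=X_T$. By affine independence, the law of $X_T$ is the unique element of $\mathcal P(T)$.

The signals $\mathcal H_T$ and $\mathcal H_{T'}$ are locally nested. The event that $X_T$ comes no later than $X_{T'}$ can be read from either history. On that event the first history is a function of the second, and on its complement the second is a function of the first.

By Lemma 3.6, with $\Sigma=\sigma(R)$, all the $\mathcal H_T$ come from stopping one filtration. The stopping value in the third condition is therefore at least $\Pi(V)$ for each $V$ in Step 1. It is always at most $\Pi(V)$, because $\mu_\tau$ has mean $\mu_0$. Both sides are 1-Lipschitz in $V$ for the uniform norm, so they agree for every $V$.

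**(3rd implies 1st.)** Let $J_V(\tau)=\mathbb E[V(\mu_\tau)-c(\mu_\tau)]$. The pair $(\mu_{\sigma\vee\tau},\mu_{\sigma\wedge\tau})$ is almost surely a rearrangement of $(\mu_\sigma,\mu_\tau)$. Also, $\mathbb E\,W(\mu_\tau)$ increases with $\tau$ for convex $W$. So
$$J_{V+W+W'}(\sigma\vee\tau)+J_V(\sigma\wedge\tau)\ge J_{V+W}(\sigma)+J_{V+W'}(\tau).$$
Taking suprema gives (2), and Lemma 4.1 applies. ∎

### A.6 Theorem 4.3 Proof

Label the states $1,\dots,n$. For $u\in\mathbb R^n$, consider the two-action problem
$$V_u(\mu)=\Big(\sum_iu_i\,\mu(i)/\mu_0(i)\Big)^+ .$$
For $z\in[0,1]^n$, let $\Phi_z$ be induced by the binary experiment that recommends the first action with probability $z_i$ in state $i$. The map $z\mapsto\Phi_z$ is continuous.

Pooling posteriors that lead to the same action loses no gross value. By strict monotonicity, every solution for $V_u$ therefore has at most two support points. The solutions are exactly the $\Phi_z$ for which $z$ maximizes $u\cdot z-D(\Phi_z)$.

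Each maximizer is a subgradient of the convex function $u\mapsto\Pi(V_u)$, so the maximizer is unique for almost every $u$. When it is unique, call it $z(u)$. Let $\mathcal U$ be the set of $u$ with no zero coordinate such that $z(ku)$ is unique for every positive integer $k$. This set has full measure. Suppose that
$$\Phi_{z(u)}\preceq\Phi_{z(ku)}\quad\text{for all }u\in\mathcal U\text{ and all positive integers }k.\tag{A6}$$

For $u\in\mathcal U$ and any $y\in(0,1)^n$, optimality gives $u\cdot z(ku)\ge u\cdot y-D(\Phi_y)/k$, and $D(\Phi_y)$ is finite. So $z(ku)$ converges to the indicator of $\{i:u_i>0\}$ as $k\to\infty$. The order $\preceq$ is closed, so $\Phi_{z(u)}$ is less informative than the partition of the states by the sign of $u_i$. Hence $z(u)$ is constant on $\{u_i>0\}$ and on $\{u_i<0\}$.

Let $u^0=\lambda(1,0,-1,\dots,-1)$. By the same optimality bound, if $\lambda$ is large, every maximizer at $u^0$ has $z_1>z_3$. Approach $u^0$ through $\mathcal U$, once with $u_2>0$ and once with $u_2<0$. By lower semicontinuity, limits of maximizers are maximizers. So there are maximizers $z$ and $z'$ at $u^0$ with
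$$z_1=z_2>z_3\qquad\text{and}\qquad z'_1>z'_2=z'_3 .$$
The vector $z'$ is not in the span of $z$ and $(1,\dots,1)$. The two-point supports of $\Phi_z$ and $\Phi_{z'}$ thus lie on different lines through $\mu_0$.

If $D$ obeyed the law of demand, (A6) would hold. By Lemma 4.1, some solution for $V_{u^0}$ would be more informative than both $\Phi_z$ and $\Phi_{z'}$. Its support could not lie on a line, but it has at most two points. This contradiction proves the first claim.

Now let $D$ be convex. If (A6) held, then $\frac12\Phi_z+\frac12\Phi_{z'}$ would be a solution for $V_{u^0}$ with four support points, which is impossible. So $\Phi_{z(u)}\not\preceq\Phi_{z(ku)}$ for some $u\in\mathcal U$ and some integer $k>1$. The reverse comparison also fails. If $\Phi_{z(ku)}\preceq\Phi_{z(u)}$, then $\Phi_{z(u)}$ would do at least as well as $\Phi_{z(ku)}$ for both $V_u$ and $kV_u$, contradicting the uniqueness of the solution for $kV_u$. ∎
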